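\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\CCI{\hat{\CC}}
\def\CP{\mathbb{CP}}
\def\g{\gamma}
\def\G{\Gamma}
\def\ttau{\tilde{\tau}}
\def\Jas{J_{\rm as}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A sharp cooperation principle\\ in random holomorphic dynamics
\footnote{2020 Mathematics Subject Classification: 37F10, 37F80, 37H15.
Keywords: random complex dynamics, cooperation principle, kernel Julia set, Lyapunov exponent, spectral gap.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

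\begin{abstract}
We study i.i.d.\ random iteration of holomorphic endomorphisms of $\CP^k$ which are not all automorphisms.
We show that all stationary measures have negative Lyapunov exponents if and only if no point lies almost surely in the random Julia set.
This holds in particular when the kernel Julia set is empty.
Hence Sumi's theorem on the disappearance of chaos holds in every dimension, at an exponential rate, and with no assumption on the position of the minimal sets.
We also prove a converse. On the Riemann sphere, unless the union of the minimal sets is dense, our condition is necessary and sufficient for exponential convergence of the averaged system, and convergence at the rate $n^{-2-\epsilon}$ is automatically exponential.
For random polynomials, a positive exponent makes the probability of tending to infinity discontinuous, while at exponent zero the chaos can disappear without a spectral gap.
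\end{abstract}

\section{Introduction}
In this paper we determine when the averaged system of a random holomorphic dynamical system converges exponentially fast.

Random iteration of rational maps was first studied by Forn\ae ss and Sibony \cite{FS}.
Let $\tau$ be a compactly supported probability measure on the space Rat of non-constant rational maps. Let $G_\tau$ be the semigroup generated by its support, and let $M_\tau\varphi(z)=\int\varphi(g(z))\,d\tau(g)$ be the transition operator.
Sumi \cite{S1} introduced the {\bf kernel Julia set} $J_{\ker}(G_\tau)=\bigcap_{g\in G_\tau}g^{-1}(J(G_\tau))$. His Cooperation Principles I and II \cite[Theorems 3.14, 3.15]{S1} say that if $J_{\ker}(G_\tau)=\emptyset\neq J(G_\tau)$, then the chaos of the averaged system disappears. More precisely, for every continuous $\varphi$, the functions $M_\tau^n\varphi$ approach a finite-dimensional space $U_\tau$. There are finitely many minimal sets, and random orbits tend to their union $S_\tau$. Moreover, the Julia set $J_\g$ of almost every sequence $\g$ has zero area.

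In \cite{S2}, Sumi showed that the elements of $U_\tau$ are H\"older continuous. He also showed that the convergence is exponential under the additional assumption $S_\tau\subset F(G_\tau)$ (Cooperation Principle VI). That assumption can fail \cite[Example 6.7]{S1}.
In \cite{S3} he treated generic systems in holomorphic families, where $J_{\ker}(G_\tau)$ is finite.
In higher dimensions, Principle I is in \cite{S1}. Results like Principle II are known for Lebesgue-distributed noise in suitable families on $\CP^k$ \cite{FW}, and for mean stable systems of H\'enon maps \cite{S4}.

All of these conditions are sufficient ones. To obtain a necessary and sufficient condition, we replace the kernel Julia set by its subset
$$\Jas(\tau):=\{z\mid z\in J_\g\text{ for almost every }\g\},$$
which we call the {\bf almost sure Julia set}.

\begin{thm}[see Theorems \ref{t:equiv}, \ref{t:gap} and \ref{t:conv}]\label{t:A}
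Let $\tau$ be a compactly supported probability measure on {\em Rat}. Suppose that $J(G_\tau)\ne\emptyset$ and $\overline{S_\tau}\neq\CCI$; both hold for polynomials of degree at least two. Then the following are equivalent.
\begin{itemize}
\item[{\em (1)}] $\Jas(\tau)=\emptyset$.
\item[{\em (2)}] Every stationary measure has a negative Lyapunov exponent.
\item[{\em (3)}] For some $\alpha>0$, the operator $M_\tau$ has a spectral gap on $C^\alpha(\CCI)$, in the sense of Theorem \ref{t:gap}-1.
\item[{\em (4)}] For each Lipschitz function $\varphi$, the uniform distance from $M_\tau^n\varphi$ to $U_\tau$ is $O(n^{-\beta})$ for some $\beta>2$.
\end{itemize}
\end{thm}

The implications (1)$\Leftrightarrow$(2)$\Rightarrow$(3) need no assumption on $S_\tau$. They hold in all dimensions, and compactness of the support can be weakened to a moment condition. In particular we obtain the following.

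\begin{thm}[see Theorems \ref{t:equiv} and \ref{t:gap}]\label{t:B}
Let $\tau$ be a probability measure on the space of non-constant holomorphic self-maps of $\CP^k$ such that $\int\Lip(g)^s\,d\tau(g)<\infty$ for some $s>0$. Suppose that its support contains a map of degree at least two, or that $k=1$ and $J(G_\tau)\neq\emptyset$.
If $J_{\ker}(G_\tau)=\emptyset$, or merely $\Jas(\tau)=\emptyset$, then:
\begin{itemize}
\item[{\em (1)}] $M_\tau$ has a spectral gap on a space of H\"older functions.
\item[{\em (2)}] There are finitely many minimal sets, and the random orbit of every point almost surely tends to one of them exponentially fast.
\item[{\em (3)}] Almost surely, $J_\g$ has upper box dimension less than $2k$.
\end{itemize}
\end{thm}

It is natural to hope that the rate in Theorem \ref{t:A}(4) can be dropped altogether. For polynomials we show that this fails only at exponent zero, and that it does fail there (Theorem \ref{t:poly}).
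The assumption $\overline{S_\tau}\ne\CCI$ in Theorem \ref{t:A} and the degree assumption in Theorem \ref{t:B} cannot be omitted either (section \ref{Examples}).
We do not decide which systems of exponent zero are free of chaos, nor whether the threshold $\beta>2$ is optimal.

The passage from negative exponents to local contraction, a spectral gap and finiteness of the minimal sets is known. It goes back to Le Page \cite{LP}, and Barrientos and Malicet \cite{BM} developed it for general ``mostly contracting'' Lipschitz maps. We include a proof for completeness.
The main new points are the negativity of the exponents and the converse.
For the first, we minimize the integral of a random Green function over the stationary measures of exponent zero, and contradict the mean value inequality. For random Green functions see \cite{FW,DT}. This argument replaces the use of the hyperbolic metric in \cite{S1,S2}.
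For the second, we show that a slowly shrinking ball is never mapped far from the minimal sets.
We also mention that the probability of the event $z\notin J_\g$ is used by Endo \cite{E} in proving Principle I, and that Guerini and Peters \cite{GP} studied this event at a common fixed point of random germs.

Section \ref{Pre} fixes notation and section \ref{Results} states the results. Section \ref{Tools} contains the tools, section \ref{Proofs} the proofs, and section \ref{Examples} the examples.

\section{Preliminaries}\label{Pre}
\noindent{\bf Notation:} Let $Y=\CP^k$, with the Fubini--Study form $\omega$ and distance $d$. We write $B(A,r)$ for the open $r$-neighborhood of $A$.
Let $\End(Y)$ be the space of non-constant holomorphic self-maps with the uniform topology. For $g\in\End(Y)$, let $\deg(g)$ be the algebraic degree, and let $\Lip(g):=\max_Y\|Dg\|\geq1$.
On $C^\alpha(Y)$ we use the norm $\|\varphi\|_\alpha=\|\varphi\|_\infty+[\varphi]_\alpha$, where $[\varphi]_\alpha$ is the H\"older constant.
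An {\bf entire curve} is a non-constant holomorphic map $\CC\to Y$. A compact set $Z\subset\CCI$ contains no entire curve if and only if $Z\neq\CCI$.

Throughout, $\tau$ is a Borel probability measure on $\End(Y)$ such that
\begin{equation}\tag{M}
\int\Lip(g)^{2t}\,d\tau(g)<\infty\quad\text{for some fixed }t\in(0,1].
\end{equation}
If the support $\G_\tau$ of $\tau$ is compact, we take $t=1$.
Let $\ttau=\tau^{\otimes\NN}$, let $\EE$ denote integration against $\ttau$, and let $\sigma$ be the shift.
For $\g=(\g_1,\g_2,\dots)$ we put $\g_{n,m}=\g_n\circ\cdots\circ\g_m$ and $\g_{0,1}={\rm id}$. For a point $y$ we abbreviate $y_n=\g_{n,1}(y)$.
By (M), $\log\Lip(\g_n)=o(n)$ almost surely.

\begin{df}
The Fatou sets $F(G_\tau)$ and $F_\g$ are the largest open sets on which $G_\tau$ and $\{\g_{n,1}\}_n$, respectively, are equicontinuous. Their complements are $J(G_\tau)$ and $J_\g$. The sets $J_{\ker}(G_\tau)$ and $\Jas(\tau)$ are defined as in the introduction.
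\end{df}
We have $y\in F_\g$ if and only if the derivatives $D\g_{n,1}$ are uniformly bounded near $y$. In particular, this is a Borel condition on $(\g,y)$.
If $y\notin J_{\ker}(G_\tau)$, then the orbit of $y$ enters $F(G_\tau)$ with positive probability. Hence $\Jas(\tau)\subset J_{\ker}(G_\tau)$.

\begin{df}
A set $K$ is {\bf invariant} if $g(K)\subset K$ for all $g\in\G_\tau$. A {\bf minimal set} is a minimal non-empty compact invariant set, and $S_\tau$ is the union of all minimal sets.
For a minimal set $L$, let $T_{L,\tau}(y)$ be the probability that $d(y_n,L)\to0$.
Let $U_\tau$ be the linear span of the eigenvectors of $M_\tau:C(Y)\to C(Y)$ whose eigenvalues are {\bf unitary}, that is, of modulus one.
Let $J_{meas}(\tau)$ be the set of probability measures near which the iterates of the dual operator $M_\tau^*$ are not equicontinuous.
\end{df}
By \cite[Lemma 4.2]{S1}, $J_{meas}(\tau)=\emptyset$ if and only if $\{M_\tau^n\varphi\}_n$ is equicontinuous at every point for every $\varphi\in C(Y)$.

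\begin{df}
A probability measure $\nu$ is {\bf stationary} if $M_\tau^*\nu=\nu$. Put $\ell_n(y):=\EE\log\|D\g_{n,1}(y)\|$. The (top) {\bf Lyapunov exponent} of a stationary measure $\nu$ is
$$\chi(\nu):=\lim_n\frac1n\int\ell_n\,d\nu=\inf_n\frac1n\int\ell_n\,d\nu\in[-\infty,\infty).$$
We set $\chi(\tau):=\sup_\nu\chi(\nu)$.
\end{df}
The stationary measures form a compact convex set. Its extreme points, the ergodic measures, are those $\nu$ for which $\ttau\otimes\nu$ is ergodic for the skew product $f(\g,y)=(\sigma\g,\g_1(y))$; see \cite{K}. For such $\nu$, Kingman's theorem gives $\frac1n\log\|D\g_{n,1}(y)\|\to\chi(\nu)$ almost everywhere.
The function $\nu\mapsto\chi(\nu)$ is affine and upper semicontinuous. Therefore its maximum is attained on a compact face, and in particular at an ergodic measure.

\section{Results}\label{Results}
\subsection{Negativity of Lyapunov exponents and disappearance of chaos}\label{ss:neg}
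\begin{thm}[Sharp Cooperation Principle]\label{t:equiv}
Suppose that $\G_\tau$ contains a map of degree at least two, or that $k=1$ and $J(G_\tau)\ne\emptyset$. Then the following are equivalent.
\begin{itemize}
\item[{\em (a)}] $\Jas(\tau)=\emptyset$.
\item[{\em (b)}] $\chi(\nu)<0$ for each ergodic stationary measure $\nu$ supported in $J_{\ker}(G_\tau)$.
\item[{\em (c)}] $\chi(\tau)<0$.
\item[{\em (d)}] There exist $\alpha,\theta\in(0,1)$ and $C>0$ such that for all $y\in Y$ and $r>0$,
$$\ttau\bigl(\diam\g_{n,1}(B(y,r))\le\theta^n\text{ for all }n\ge0\bigr)\ge1-Cr^\alpha.$$
\end{itemize}
In particular, all of these hold if $J_{\ker}(G_\tau)=\emptyset$.
\end{thm}

\begin{thm}[Exponential disappearance of chaos]\label{t:gap}
Suppose that $\chi(\tau)<0$. Then there exist $\alpha,\theta\in(0,1)$ and $C>0$ for which all of the following hold.
\begin{enumerate}
\item $U_\tau$ is a finite-dimensional subspace of $C^\alpha(Y)$. There is a bounded projection $\pi_\tau:C(Y)\to U_\tau$, commuting with $M_\tau$, such that
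$$\|M_\tau^n(\varphi-\pi_\tau\varphi)\|_\alpha\le C\theta^n\|\varphi\|_\alpha\qquad(\varphi\in C^\alpha(Y),\ n\in\NN).$$
\item There is $l\in\NN$ such that $M_\tau^{ln}\varphi\to\pi_\tau\varphi$ uniformly for every $\varphi\in C(Y)$. Moreover, $C(Y)=U_\tau\oplus\{\varphi\mid M_\tau^n\varphi\to0\}$ and $J_{meas}(\tau)=\emptyset$. Every element of $U_\tau$ is locally constant on $F(G_\tau)$.
\item There are finitely many minimal sets. For each $y$, the orbit $y_n$ almost surely tends to one of them exponentially fast. Each $T_{L,\tau}$ belongs to $U_\tau$.
\item For $\ttau$-a.e.\ $\g$, the upper box dimension of $J_\g$ is at most $2k-\alpha$.
\end{enumerate}
\end{thm}

\subsection{Necessity of the condition $\Jas(\tau)=\emptyset$}\label{ss:conv}
\begin{thm}\label{t:conv}
Each of the following conditions implies $\Jas(\tau)=\emptyset$.
\begin{enumerate}
\item There is an open set $W$, whose closure contains no entire curve, such that the numbers $\epsilon_n:=\sup_{y\in Y}\ttau(y_n\notin W)$ satisfy $\sum_n\epsilon_n^{t/(2k)}<\infty$.
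\item $\overline{S_\tau}$ contains no entire curve, and $\sum_n\dist(M_\tau^n\varphi,U_\tau)^{t/(2k)}<\infty$ for each Lipschitz function $\varphi$. Here the distance is taken in $C(Y)$.
\item $\G_\tau$ is finite, and statement 1 of Theorem \ref{t:gap} holds for some $\alpha,\theta,C$.
\end{enumerate}
\end{thm}
Theorems \ref{t:A} and \ref{t:B} follow at once from Theorems \ref{t:equiv}, \ref{t:gap} and \ref{t:conv}.

\subsection{Random polynomials}\label{ss:poly}
Let ${\cal P}$ be the space of polynomials of degree at least two in one variable. Let $T_{\infty,\tau}(z)$ be the probability that $z_n\to\infty$.
\begin{thm}\label{t:poly}
Let $\G_\tau$ be a compact subset of ${\cal P}$.
\begin{enumerate}
\item $M_\tau$ has a spectral gap on some $C^\alpha(\CCI)$ if and only if $\chi(\tau)<0$. In this case $T_{\infty,\tau}$ is H\"older continuous.
\item If $\chi(\tau)>0$, then $T_{\infty,\tau}$ is discontinuous and $J_{meas}(\tau)\ne\emptyset$.
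\item There exists such a $\tau$ with $\chi(\tau)=0$ and $J_{meas}(\tau)=\emptyset$.
\end{enumerate}
\end{thm}

\section{Tools}\label{Tools}
The first lemma is a form of Breiman's law of large numbers \cite{B}.
\begin{lem}\label{l:lln}
Let $\g\mapsto\psi_\g\in C(Y)$ be measurable with $\EE\|\psi_\g\|_\infty<\infty$, and put $\Psi=\EE\psi_\g\in C(Y)$. Then for each $y\in Y$, almost surely,
$$\frac1n\sum_{j<n}\bigl(\psi_{\sigma^j\g}(y_j)-\Psi(y_j)\bigr)\to0.$$
\end{lem}
\begin{proof}
Suppose first that $\psi$ is bounded and depends only on $\g_1,\dots,\g_N$. When $j$ runs over a residue class modulo $N$, the summands are bounded martingale differences, so the assertion holds.
Such functions $\psi'$ are dense in $L^1(\ttau;C(Y))$. By Birkhoff's theorem, replacing $\psi$ by $\psi'$ changes the averages asymptotically by at most $2\EE\|\psi_\g-\psi'_\g\|_\infty$.
\end{proof}

\begin{lem}\label{l:emp}
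\begin{enumerate}
\item For each $y\in Y$, almost every $\g$ has the following property. Whenever $n_i\to\infty$ and $\frac1{n_i}\sum_{j<n_i}\delta_{y_j}\to\mu$, the measure $\mu$ is stationary and
$\limsup_i\frac1{n_i}\log\|D\g_{n_i,1}(y)\|\le\chi(\mu)$.
\item If $\chi(\tau)<0$, then there is $N$ such that $\ell_N<0$ on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For $N,A\in\NN$ put $\psi^{N,A}_\g=\max(\log\|D\g_{N,1}\|,-A)$. Its mean $\Psi^{N,A}$ decreases to $\ell_N$ as $A\to\infty$.
Let $n\ge2N$. Cut $\g_{n,1}$ into blocks of length $N$ in the $N$ possible ways, apply the chain rule, and average. This gives
\begin{equation}\label{e:blocks}
\log\|D\g_{n,1}(y)\|\le\frac1N\sum_{j<n}\psi^{N,A}_{\sigma^j\g}(y_j)+R_n,
\end{equation}
where $R_n=A+\sum_{i=1}^N(\log\Lip(\g_i)+\log\Lip(\g_{n+1-i}))$. Note that $\EE R_n$ is bounded and $R_n=o(n)$ almost surely.

For statement 1, apply Lemma \ref{l:lln} to $\psi_\g=\varphi\circ\g_1$, with $\varphi$ in a countable dense subset of $C(Y)$. This shows that $\mu$ is stationary. Applying it to all the $\psi^{N,A}$, we see from (\ref{e:blocks}) that the upper limit is at most $\frac1N\int\Psi^{N,A}d\mu$. Let $A\to\infty$ and then $N\to\infty$.

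For statement 2, suppose that for each $n$ there is $p_n\in Y$ with $\ell_n(p_n)\ge0$. Any limit point $\mu$ of $\frac1n\sum_{j<n}(M_\tau^*)^j\delta_{p_n}$ is stationary. Taking expectations in (\ref{e:blocks}) gives $\int\Psi^{N,A}d\mu\ge0$ for all $N$ and $A$. Hence $\chi(\mu)\ge0$, a contradiction.
\end{proof}

\begin{lem}\label{l:lower}
Let $\nu$ be an ergodic stationary measure with $\chi(\nu)=0$. Suppose that $C(\g,x):=\sup_{n\ge0}\|D\g_{n,1}(x)\|$ is finite $\ttau\otimes\nu$-almost everywhere. Then, almost everywhere,
$$\|D\g_{N,1}(x)\|\ge\frac1{2C(f^N(\g,x))}\qquad\text{for all }N\ge1.$$
\end{lem}
\begin{proof}
Suppose that this fails for some $N$ on a set $E$ of measure $p>0$. On $E$ the chain rule gives $\|D\g_{n,1}(x)\|\le1/2$ for all $n\ge N$.
By Birkhoff's theorem, almost every $f$-orbit visits $E$ at times $j_1<j_2<\cdots$ with $j_{i+1}-j_i\ge N$ and $\liminf_i i/j_i\ge p/N$.
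Along such an orbit, $\|D\g_{j_i,1}(x)\|\le2^{1-i}\|D\g_{j_1,1}(x)\|$. Thus $\chi(\nu)<0$, a contradiction.
\end{proof}

\begin{lem}\label{l:max}
For each $\psi\in U_\tau$ we have $\|\psi\|_\infty=\sup_{S_\tau}|\psi|$.
\end{lem}
\begin{proof}
Write $\psi=\sum_i\psi_i$ with $M_\tau\psi_i=a_i\psi_i$ and $|a_i|=1$. The function $\Phi=\sup_{n\ge0}|M_\tau^n\psi|=\sup_{n\ge0}|\sum_ia_i^n\psi_i|$ is continuous.
The vectors $(a_i^n)_i$ return arbitrarily close to $(1,\dots,1)$, so the supremum may be taken over $n\ge1$. Hence $\Phi\le M_\tau\Phi$.
The set where $\Phi$ is maximal is therefore compact and invariant, and it contains a minimal set. On that minimal set, $\Phi\le\sup_{S_\tau}|\psi|$.
\end{proof}

\begin{lem}\label{l:brody}
Let $Z\subset Y$ be a compact set containing no entire curve. Then there are $\delta,C_0>0$ such that every holomorphic map $h$ from the unit disc to $B(Z,\delta)$ satisfies $\|Dh(0)\|\le C_0$. In particular, $B(Z,\delta)$ contains no entire curve.
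\end{lem}
\begin{proof}
Otherwise there are discs $h_n$ in $B(Z,1/n)$ with $\|Dh_n(0)\|\to\infty$. By Brody's lemma \cite{Br}, suitable reparametrizations of them converge to an entire curve, which lies in $Z$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}
\subsection{Proofs of results in subsection \ref{ss:neg}}
\begin{prop}\label{p:key}
Under the assumption of Theorem \ref{t:equiv}, suppose that $\chi(\tau)\ge0$. Then there is an ergodic stationary measure $\nu$ with $\chi(\nu)\ge0$ and $\nu(\Jas(\tau))=1$.
\end{prop}
\begin{proof}
Suppose not, and let $\nu$ be any ergodic stationary measure with $\chi(\nu)\ge0$. Then $E=\{(\g,x)\mid x\in F_\g\}$ has positive $\ttau\otimes\nu$-measure. Since $f^{-1}(E)\subset E$, it has full measure.
So the function $C$ of Lemma \ref{l:lower} is finite almost everywhere, and $\chi(\nu)=0$.
It follows that $\chi(\tau)=0$. The set
$${\cal N}:=\{\mu\mid\mu\text{ is stationary and }\chi(\mu)\ge0\}$$
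is thus a non-empty compact face of the set of stationary measures. Lemma \ref{l:lower} applies to each of its ergodic elements.

\medskip\noindent{\bf Case 1: $\G_\tau$ contains a map of degree at least two.}

{\em Step 1: the Green function.}
For $g\in\End(Y)$, let $v_g$ be the smooth real function of mean zero with $dd^cv_g=g^*\omega/\deg(g)-\omega$. Its Laplacian is $O(\Lip(g)^2)$, so $\|v_g\|_\infty=O(\Lip(g)^2)$. It depends continuously on $g$.
The degree is locally constant on $\End(Y)$, so $\tau(\deg\ge2)>0$. Hence $\deg(\g_{j,1})$ almost surely grows at least exponentially, and the series
$$u_\g:=\sum_{j\ge0}\frac{v_{\g_{j+1}}\circ\g_{j,1}}{\deg(\g_{j,1})}$$
almost surely converges uniformly on $Y$. The sum of its first $n$ terms has $dd^c$ equal to $\g_{n,1}^*\omega/\deg(\g_{n,1})-\omega$.
Apply this to $\sigma^j\g$, pull back by $\g_{j,1}$, and let $n\to\infty$. On any open set where the derivatives $D\g_{n,1}$ are uniformly bounded, we obtain
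\begin{equation}\label{e:green}
dd^c(u_{\sigma^j\g}\circ\g_{j,1})=-\g_{j,1}^*\omega\qquad(j\ge0).
\end{equation}
Put $c(\g)=1/(1+\|u_\g\|_\infty)>0$, $\psi_\g=c(\g)u_\g$ and $\Psi=\EE\psi_\g$.

{\em Step 2: an extremal measure.}
The function $H(\mu)=\int\Psi\,d\mu$ is continuous and affine. It attains its minimum over ${\cal N}$ at an extreme point $\nu$ of ${\cal N}$. Since ${\cal N}$ is a face, $\nu$ is ergodic. Define
$$A_n(y):=\frac1n\sum_{j<n}\psi_{\sigma^j\g}(y_j),\qquad\text{so that }|A_n|\le1.$$
For $\ttau\otimes\nu$-almost every $(\g,x)$, all of the following hold.
\begin{itemize}
\item[(i)] $x\in F_\g$ and $\frac1n\log\|D\g_{n,1}(x)\|\to0$.
\item[(ii)] $A_n(x)\to H(\nu)$.
\item[(iii)] $\liminf_n\frac1n\sum_{j<n}c(\sigma^j\g)\|D\g_{j,1}(x)\|^2>0$.
\item[(iv)] For Lebesgue almost every $y$, the conclusions of Lemma \ref{l:lln} (for $\psi$) and of Lemma \ref{l:emp}-1 hold at $(\g,y)$.
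\end{itemize}
Indeed, (ii) is Birkhoff's theorem. Item (iii) follows from Lemma \ref{l:lower} and Birkhoff's theorem for the positive function $c/(4C^2)$. Item (iv) follows from Fubini's theorem.

Fix such a pair $(\g,x)$, for which the series of Step 1 also converge. Around each $x_n$ take the affine chart centered at $x_n$ that is obtained from the standard one by a unitary map.
By (i), there is a coordinate ball $B$ centered at $x$ such that each $\g_{n,1}$ maps the doubled ball into the unit ball of the $n$-th chart.
Let $D_n(y)$ be the Jacobian matrix of $\g_{n,1}$ in these charts, and let $|D_n|$ be its Hilbert--Schmidt norm. On $B$, the norm $|D_n|$ is uniformly comparable to $\|D\g_{n,1}\|$, and it is bounded by a constant $C_1$. The functions $\log|D_n|$ and $|D_n|^2$ are plurisubharmonic.
We write $\langle h\rangle$ for the Euclidean mean of a function $h$ over $B$.

{\em Step 3: a lower bound for $\langle A_n\rangle$.}
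The functions $w_n=\frac1n\log(|D_n|/C_1)$ are non-positive and subharmonic, and $w_n(x)\to0$ by (i). Thus $0\ge\langle w_n\rangle\ge w_n(x)\to0$.
So there is a subsequence $n_i$ along which $w_{n_i}\to0$ almost everywhere in $B$.

By (iv), for almost every $y\in B$, every limit point $\mu$ of $\frac1{n_i}\sum_{j<n_i}\delta_{y_j}$ is stationary and has $\chi(\mu)\ge0$. That is, $\mu\in{\cal N}$, and so $H(\mu)\ge H(\nu)$.
By (iv) again, $\liminf_iA_{n_i}(y)\ge H(\nu)$. Fatou's lemma now gives
\begin{equation}\label{e:low}
\liminf_i\langle A_{n_i}\rangle\ge H(\nu).
\end{equation}

{\em Step 4: an upper bound for $\langle A_n\rangle$.}
By (\ref{e:green}), $A_n$ is smooth on $B$, and its Euclidean Laplacian satisfies
$$\Delta A_n\le-c_1h_n,\qquad h_n:=\frac1n\sum_{j<n}c(\sigma^j\g)|D_j|^2,$$
where $c_1>0$ does not depend on $n$.
Since $h_n$ is subharmonic, its mean over every ball centered at $x$ is at least $h_n(x)$. By the divergence theorem, the mean of $A_n$ over the sphere of radius $s$ about $x$ is therefore at most $A_n(x)-c_1h_n(x)s^2/(4k)$.
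Consequently $\langle A_n\rangle\le A_n(x)-c_2h_n(x)$, with $c_2>0$ independent of $n$.
By (ii) and (iii), $\limsup_n\langle A_n\rangle<H(\nu)$. This contradicts (\ref{e:low}).

\medskip\noindent{\bf Case 2: $k=1$ and $\G_\tau\subset{\rm PSL}_2(\CC)$.}
Take an ergodic $\nu\in{\cal N}$. By Lemma \ref{l:lower} and Birkhoff's theorem, for almost every $(\g,x)$ the norms $\|D\g_{j,1}(x)\|$ are bounded below along a set of $j$ of positive density.
The corresponding maps $\g_{j,1}$ form a relatively compact subset of ${\rm PSL}_2(\CC)$. Indeed, a divergent sequence of M\"obius maps has a subsequence which tends to a constant off one point. If that sequence is equicontinuous near $x$, then its derivatives at $x$ tend to zero.

Let $\tau^{*j}$ be the law of $\g_{j,1}$. By Fatou's lemma, there is a compact set $Q$ with $\liminf_n\frac1n\sum_{j=1}^n\tau^{*j}(Q)>0$. A vague limit point $\eta$ of these averages is then a non-zero finite measure with $\tau*\eta=\eta$.
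Choose a continuous, compactly supported $\varphi\ge0$ with $\int\varphi\,d\eta>0$, and put $\Phi(g)=\int\varphi(gh)\,d\eta(h)$. Then $\Phi$ is continuous, vanishes at infinity, and satisfies $\Phi(g)=\int\Phi(gg')\,d\tau(g')$.
The set where $\Phi$ is maximal is compact and is preserved by right multiplication by $G_\tau$. So $G_\tau$ is relatively compact and $J(G_\tau)=\emptyset$, a contradiction.
\end{proof}

\begin{lem}\label{l:contr}
Suppose that $\chi(\tau)<0$. Then {\em (d)} of Theorem \ref{t:equiv} holds. Moreover, with the same $\alpha$, there are $N\in\NN$ and $\rho,\theta_0\in(0,1)$ such that
\begin{equation}\label{e:two}
\EE\,d(x_N,y_N)^\alpha\le\theta_0\,d(x,y)^\alpha\qquad\text{whenever }d(x,y)\le\rho.
\end{equation}
\end{lem}
\begin{proof}
Take $N$ from Lemma \ref{l:emp}-2. Put $a(\g,x)=\rho+\max_{\overline{B(x,\rho)}}\|D\g_{N,1}\|$.
The continuous functions $\EE\log a(\g,x)$ decrease to $\ell_N(x)<0$ as $\rho\downarrow0$. By compactness, we can fix $\rho$ so that they are at most some $-b<0$ on $Y$.
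We have $\rho\le a\le1+\prod_{i\le N}\Lip(\g_i)$. The inequality $e^u\le1+u+u^2e^{|u|}$ and (M) give $\EE a^\alpha\le1-\alpha b+O(\alpha^2)$, uniformly in $x$.
Fix $\alpha<t$ and $\theta_0<1$ with $\EE a^\alpha\le\theta_0$ on $Y$. This proves (\ref{e:two}).

Now fix $y$, and put
$$Z_j=\prod_{i<j}a(\sigma^{iN}\g,y_{iN}),\qquad\Lambda_j=\prod_{jN<i\le(j+1)N}\Lip(\g_i),\qquad\theta=\theta_0^{1/(2\alpha N)}.$$
By independence, $\EE(Z_j\Lambda_j)^\alpha=O(\theta_0^j)$. Hence $V:=\sup_{j\ge0}\theta^{-jN}Z_j\Lambda_j$ satisfies $\EE V^\alpha\le C'$, with $C'$ independent of $y$.

Suppose that $rV\le\min(\rho,\theta^N/2)$. By induction on $j$, the map $\g_{jN,1}$ sends $B(y,r)$ into $B(y_{jN},rZ_j)$, and $rZ_j\le\rho$.
For $jN\le n<(j+1)N$ it follows that $\diam\g_{n,1}(B(y,r))\le2rZ_j\Lambda_j\le\theta^n$. Markov's inequality for $V^\alpha$ gives (d).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:equiv}:}
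The set $J_{\ker}(G_\tau)$ is closed and contains $\Jas(\tau)$. So Proposition \ref{p:key} shows that each of (a) and (b) implies (c).
Clearly (c) implies (b), and (c) implies (d) by Lemma \ref{l:contr}.
A ball whose images shrink to points lies in $F_\g$, so (d) implies (a). \qed

\medskip\noindent{\bf Proof of Theorem \ref{t:gap}:}
Take $\alpha$ from Lemma \ref{l:contr}. By (M), $M_\tau$ is bounded on $C^\alpha(Y)$. By (\ref{e:two}),
\begin{equation}\label{e:df}
[M_\tau^N\varphi]_\alpha\le\theta_0[\varphi]_\alpha+2\rho^{-\alpha}\|\varphi\|_\infty.
\end{equation}
Also $\|M_\tau\varphi\|_\infty\le\|\varphi\|_\infty$, and the unit ball of $C^\alpha(Y)$ is compact in $C(Y)$.
Under these conditions, the theorem of Ionescu Tulcea and Marinescu \cite{IM} gives a decomposition $M_\tau=\sum_aa\Pi_a+R$ on $C^\alpha(Y)$. Here $a$ runs over the finitely many unitary eigenvalues, the $\Pi_a$ are mutually annihilating projections of finite rank, $R\Pi_a=\Pi_aR=0$, and $R$ has spectral radius less than one.

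Let $M_\tau\psi=a\psi$, where $|a|=1$ and $0\ne\psi\in C^\alpha(Y)$. Let $K$ be the set where $|\psi|$ is maximal. For $x\in K$ and $g\in\G_\tau$ we have $\psi(g(x))=a\psi(x)$.
So $K$ is invariant, and $\psi^j|_K$ is an eigenvector of $M_\tau$ on $C^\alpha(K)$ with eigenvalue $a^j$. Inequality (\ref{e:df}) also holds on $K$, so there are only finitely many such eigenvalues. Thus $a$ is a root of unity.

Let $l$ be a common multiple of the orders of these eigenvalues, and put $\pi_\tau=\sum_a\Pi_a$. Then $M_\tau^{ln}\varphi\to\pi_\tau\varphi$ for $\varphi\in C^\alpha(Y)$.
By density, $\pi_\tau$ extends to a projection of norm one on $C(Y)$ with the same range. For all continuous $\varphi$ we have $M_\tau^{ln}\varphi\to\pi_\tau\varphi$ and $M_\tau^n(\varphi-\pi_\tau\varphi)\to0$.
The latter shows that every continuous eigenvector with a unitary eigenvalue lies in the range of $\pi_\tau$. So this range is $U_\tau$. This proves statement 1 and the direct sum in statement 2.
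Every orbit $\{M_\tau^n\varphi\}$ is relatively compact in $C(Y)$, so $J_{meas}(\tau)=\emptyset$.

Let $x$ and $y$ lie in one component of $F(G_\tau)$. By Lemma \ref{l:contr}, almost surely every limit function of $\{\g_{n,1}\}$ is constant near $x$, and hence on the whole component. So $d(x_n,y_n)\to0$ almost surely.
For $\psi\in U_\tau$ we get $\psi(x)-\psi(y)=\EE(\psi(x_{ln})-\psi(y_{ln}))\to0$. This completes statement 2.

Distinct minimal sets are disjoint, and each carries a stationary measure. These measures are linearly independent. Each of them satisfies $\nu=\nu\circ\pi_\tau$, so there are at most $\dim U_\tau$ minimal sets.
Let $\varphi=d(\cdot,S_\tau)^\alpha$. Then $\pi_\tau\varphi=\lim M_\tau^{ln}\varphi$ vanishes on $S_\tau$, and so $\pi_\tau\varphi=0$ by Lemma \ref{l:max}.
Statement 1 now shows that $\EE\,d(y_n,S_\tau)^\alpha$ decays exponentially. By the Borel--Cantelli lemma, so does $d(y_n,S_\tau)$, almost surely.
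For each minimal set $L$ we have $d(y_{n+1},L)\le\Lip(\g_{n+1})\,d(y_n,L)$, and $\Lip(\g_n)=e^{o(n)}$. Therefore the minimal set nearest to $y_n$ is eventually constant.
Let $\varphi_L$ be a continuous function equal to $1$ on $L$ and to $0$ on the other minimal sets. Then $M_\tau^n\varphi_L\to T_{L,\tau}$ pointwise, so $T_{L,\tau}=\pi_\tau\varphi_L\in U_\tau$. This proves statement 3.

Finally, cover $Y$ by $O(2^{2kj})$ balls of radius $2^{-j}$. By Lemma \ref{l:contr}, the expected number of them that meet $J_\g$ is $O(2^{(2k-\alpha)j})$. Almost surely, the actual number is therefore $O(j^22^{(2k-\alpha)j})$. This proves statement 4. \qed

\subsection{Proofs of results in subsection \ref{ss:conv}}
\noindent{\bf Proof of Theorem \ref{t:conv}:}
{\em Condition 1.} Take $\delta$ and $C_0$ from Lemma \ref{l:brody} for $Z=\overline W$, and put $W'=B(Z,\delta)$.
Fix $x\in Y$ and a chart around $x$. We write $D(y,s)$ for Euclidean balls in this chart, and we normalize Lebesgue measure so that $D(y,s)$ has measure $s^{2k}$.
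For small $r>0$, let $b_n=b_n(\g)$ be the measure of $\{y\in D(x,r)\mid y_n\notin W\}$. Put
$$s_n:=c_0^{-1}\Lip(\g_n)\,b_n^{1/(2k)},\qquad c_0:=\min\Bigl(\frac12,\frac\delta{2C_0}\Bigr).$$

\noindent Claim: If $r'\le r$ and $\g_{n-1,1}(D(x,r'))\subset W'$, then $\g_{n,1}(D(x,r'-s_n))\subset W'$.

Suppose that $y\in D(x,r'-s_n)$ and $y_n\notin W'$. Choose $s>s_n$ with $D(y,s)\subset D(x,r')$.
By Lemma \ref{l:brody}, the derivative of $\g_{n-1,1}$ is at most $2C_0/s$ on $D(y,s/2)$. Hence $\g_{n,1}$ maps $D(y,c_0s/\Lip(\g_n))$ into $B(y_n,\delta)$, which is disjoint from $W$.
Thus $b_n\ge(c_0s/\Lip(\g_n))^{2k}$, that is, $s\le s_n$. This contradiction proves the claim.

By Fubini's theorem, $\EE b_n\le\epsilon_nr^{2k}$. The Cauchy--Schwarz and Jensen inequalities and (M) then give
$$\EE s_n^t\le c_0^{-t}\bigl(\EE\Lip(\g_n)^{2t}\bigr)^{1/2}\bigl(\EE b_n^{t/k}\bigr)^{1/2}\le C_2\,r^t\epsilon_n^{t/(2k)},$$
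where $C_2$ is independent of $r$ and $n$.
Choose $m$ such that $\epsilon_m\le1/4$ and $2^tC_2\sum_{n>m}\epsilon_n^{t/(2k)}\le1/4$. Since $(\sum s_n)^t\le\sum s_n^t$, we have $\sum_{n>m}s_n<r/2$ with probability at least $3/4$, for every $r$.
Next choose $r$ so small that $\g_{m,1}(D(x,r))\subset B(x_m,\delta)$ with probability at least $3/4$. Also, $x_m\in W$ with probability at least $3/4$.

With probability at least $1/4$, all three events occur. In that case the claim shows that $\g_{n,1}(D(x,r/2))\subset W'$ for all $n\ge m$. By Lemma \ref{l:brody}, the derivatives $D\g_{n,1}$ are then uniformly bounded near $x$. Hence $x\notin\Jas(\tau)$.

{\em Condition 2.} By Lemma \ref{l:brody}, $\overline{S_\tau}$ has an open neighborhood $W$ whose closure contains no entire curve.
Take a Lipschitz function $\varphi\ge0$ equal to $0$ on $\overline{S_\tau}$ and to $1$ outside $W$. Then $M_\tau^n\varphi$ vanishes on $S_\tau$.
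For any $\psi\in U_\tau$, Lemma \ref{l:max} gives $\|\psi\|_\infty\le\|M_\tau^n\varphi-\psi\|_\infty$. Therefore
$$\epsilon_n\le\|M_\tau^n\varphi\|_\infty\le2\dist(M_\tau^n\varphi,U_\tau),$$
and condition 1 holds.

{\em Condition 3.} All norms on $U_\tau$ are equivalent, so $[M_\tau^n\varphi]_\alpha\le C\theta^n\|\varphi\|_\alpha+C'\|\varphi\|_\infty$.
Fix $x$ and $n$. Let $E$ be the finite set of possible values of $x_n$, and let $\varphi=\min(d(\cdot,E),\rho)^\alpha$. Then $[\varphi]_\alpha\le1$, $\|\varphi\|_\infty\le\rho^\alpha$ and $M_\tau^n\varphi(x)=0$. For $y$ near $x$ we have $M_\tau^n\varphi(y)=\EE\,d(x_n,y_n)^\alpha$.
Let $y$ tend to $x$ in the direction of a unit vector $v$, and then let $\rho\to0$. We obtain $\EE\|D\g_{n,1}(x)v\|^\alpha\le C\theta^n$.
Summing over an orthonormal basis gives $\EE\|D\g_{n,1}(x)\|^\alpha\le kC\theta^n$. By Jensen's inequality, $\chi(\tau)<0$. Lemma \ref{l:contr} now gives $\Jas(\tau)=\emptyset$. \qed

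\subsection{Proofs of results in subsection \ref{ss:poly}}
\noindent{\bf Proof of Theorem \ref{t:poly}:}
Choose $R\ge2$ such that $|g(z)|\ge2|z|$ for all $g\in\G_\tau$ and $|z|\ge R$. Then $S_\tau\subset\{|z|\le R\}\cup\{\infty\}$. So statement 1 follows from Theorems \ref{t:equiv}, \ref{t:gap} and \ref{t:conv}.

For statement 2, let $\nu$ be an ergodic stationary measure with $\chi:=\chi(\nu)>0$. Since $\chi(\delta_\infty)=-\infty$, the measure $\nu$ is carried by $\{|z|\le R\}$.
So we can fix a point $x$ such that, almost surely, $|x_n|\le R$ for all $n$ and $\frac1n\log|\g_{n,1}'(x)|\to\chi$. In particular, $T_{\infty,\tau}(x)=0$.

Let $D_j$ be the closed Euclidean disc of radius $2^{-j}$ about $x$. Let $n_j\ge1$ be the first $n$ with $\max_{D_j}|\g_{n,1}|>2R$. The sequence $n_j$ is non-decreasing.
By Cauchy's estimate, $|\g_{n,1}'(x)|\le2R\,2^j$ for $n<n_j$. Hence, almost surely, each $n_j$ is finite and $\limsup_jn_j/j\le(\log2)/\chi$.
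Fix an integer $m\ge2(\log2)/\chi$. Then the indices $j$ with $n_{j+1}-n_j\le m$ have lower density at least $1/2$.

Let $j$ be such an index. The map $\g_{n_j-1,1}$ is bounded by $2R$ on $D_j$, and $\g_{n_{j+1},1}$ is obtained from it by applying at most $m+1$ further generators.
So $\g_{n_{j+1},1}$ is $C2^j$-Lipschitz, as a map into the sphere, on the disc of radius $\frac342^{-j}$ about $x$. The constant $C$ is independent of $j$ and $\g$.
This map sends some point of $D_{j+1}$ into $\{|z|>2R\}$. It therefore sends a disc of radius $c2^{-j}$ inside $D_j$ into $\{|z|>R\}$, where $c>0$ is independent of $j$ and $\g$. All points of that disc tend to $\infty$.
By the theorems of Fubini and Fatou,
$$\liminf_{J\to\infty}\frac1J\sum_{j<J}\frac1{{\rm area}(D_j)}\int_{D_j}T_{\infty,\tau}\ge\frac{c^2}2.$$
Thus $T_{\infty,\tau}$ is discontinuous at $x$.
Let $\varphi$ be continuous, with $\varphi=0$ on $\{|z|\le R\}$ and $\varphi(\infty)=1$. Then $M_\tau^n\varphi\to T_{\infty,\tau}$ pointwise. So $\{M_\tau^n\varphi\}$ is not equicontinuous at $x$, and $J_{meas}(\tau)\ne\emptyset$.

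Statement 3 is proved in Example \ref{ex:para}. \qed

\section{Examples}\label{Examples}
We first show that chaos can disappear without a spectral gap.
\begin{ex}\label{ex:para}
Let $\tau$ be the law of $z+az^2$, where $a$ is uniformly distributed on the disc $|a-1|\le1/4$.
Every $\g_{n,1}$ has the form $z+(a_1+\dots+a_n)z^2+\cdots$. Its second derivative at $0$ is unbounded in $n$, so $0\in\Jas(\tau)$. By Theorem \ref{t:equiv}, $\chi(\tau)\ge0$.
We show that $J_{meas}(\tau)=\emptyset$. By Theorem \ref{t:poly}-2, it then follows that $\chi(\tau)=0$.

In the coordinate $w=-1/z$, the maps are $w\mapsto w+a+a^2/(w-a)$. For $|w|\ge10$ the last term has modulus at most $2/|w|$. So a step from such a point has length at most $2$ and increases ${\rm Re}\,w$ by at least $1/2$. In particular, $\{{\rm Re}\,w>10\}\subset F(G_\tau)$.

Fix $R\ge10$. We claim that
\begin{equation}\label{e:miss}
\ttau(|w_n|<R\text{ for some }n)\to0\qquad\text{as }|w_0|\to\infty.
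\end{equation}
Suppose that $n$ is the first such time. Then $n\ge(|w_0|-R)/2$. The real parts of $w_0,\dots,w_{n-1}$ are $\frac12$-separated, so $\sum_{j<n}2/|w_j|=O(\log n)$. Hence the event
$$E_n:=\{|w_0+a_1+\dots+a_n|\le C_R\log n\}$$
occurs, for a suitable constant $C_R$.
If $|w_0+n|>n^{2/3}$, then Hoeffding's inequality gives $\ttau(E_n)=O(e^{-cn^{1/3}})$.
There are $O(|w_0|^{2/3})$ other values of $n$, and all are comparable to $|w_0|$. For these, $\ttau(E_n)=O((\log n)^2/n)$, because the density of $a_1+\dots+a_n$ is $O(1/n)$ by the local limit theorem.
Summing over $n\ge(|w_0|-R)/2$ proves (\ref{e:miss}).

Since $R$ is arbitrary, (\ref{e:miss}) shows that each sequence $\{M_\tau^n\varphi\}$ is equicontinuous at $z=0$.
Let $h(z)$ be the probability that the orbit of $z$ enters $F(G_\tau)$. By (\ref{e:miss}), $h(z)\to1$ as $z\to0$ with $z\neq0$.
The invariant set $J_{\ker}(G_\tau)$ has empty interior by Montel's theorem, while the images of any $z\ne0,\infty$ fill a disc. So $J_{\ker}(G_\tau)\subset\{0\}$, and $h>0$ away from $0$. Since $h$ is lower semicontinuous, $\inf_{z\ne0}h(z)>0$.
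The orbit of a point $z\ne0$ almost surely avoids $0$. By L\'evy's zero-one law, it therefore enters $F(G_\tau)$ almost surely.
By \cite[Lemma 4.3]{S1}, this implies that each $\{M_\tau^n\varphi\}$ is equicontinuous at $z$. Thus $J_{meas}(\tau)=\emptyset$.
\end{ex}

The next example shows that $\overline{S_\tau}\ne\CCI$ cannot be omitted from Theorem \ref{t:A}.
\begin{ex}
Let $\tau$ be the law of $z\mapsto A(z^2)$, where $A$ is a Haar-distributed rotation of the sphere. Then $M_\tau\varphi$ is the constant $\int\varphi\,d\nu$, where $\nu$ is normalized spherical area. So $M_\tau$ has a spectral gap.
On the other hand, with $s=|z|^2$,
$$\chi(\nu)=\int_0^\infty\log\frac{2\sqrt s\,(1+s)}{1+s^2}\,\frac{ds}{(1+s)^2}=\log2+1-\frac\pi2>0.$$
\end{ex}

For $k\ge2$, the degree assumption in Theorem \ref{t:B} cannot be replaced by $J(G_\tau)\ne\emptyset$.
\begin{ex}
Let $\G_\tau$ consist of the two automorphisms of $\CP^2$ that extend the maps $z\mapsto3z$ and $z\mapsto3z-(2,0)$ of $\CC^2$.
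Every composition of $n$ of them has the form $3^n(z-b)$ with $\|b\|\le1$. Hence $F(G_\tau)$ contains $\{\|z\|>2\}$ and the line at infinity.
Every point of $\CC^2$ is sent into this region by an iterate of one of the two maps. So $J_{\ker}(G_\tau)=\emptyset$, while $0\in J(G_\tau)$.
However, each point of the line at infinity is a minimal set.
\end{ex}

Finally, we give a system with non-compact support and the largest possible kernel Julia set to which our results apply.
\begin{ex}
Let $\tau$ be the law of $z^2+c$, where $c$ is a standard complex Gaussian variable. Then (M) holds, since $\Lip(z^2+c)$ grows polynomially in $|c|$.
Any point of $\CC$ is mapped to any other by some generator, so $J_{\ker}(G_\tau)=J(G_\tau)=\CCI$.
Fix $x\in\CCI$. With positive probability, $|x_1|>10$ and $|c_n|\le n$ for all $n\ge2$. In that case $|y_n|\ge10n$ for all $n\ge1$ and all $y$ near $x$, so $x\in F_\g$.
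Thus $\Jas(\tau)=\emptyset$, and all the conclusions of Theorem \ref{t:gap} hold.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BM} P. G. Barrientos and D. Malicet, {\em Mostly contracting random maps}, arXiv:2412.03729.
\bibitem{B} L. Breiman, {\em The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.
\bibitem{Br} R. Brody, {\em Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978), 213--219.
\bibitem{DT} H. De Th\'elin, {\em Endomorphismes al\'eatoires dans les espaces projectifs I}, arXiv:1205.1601.
\bibitem{E} Y. Endo, {\em Polynomial random dynamical systems with complete connections and the probability of tending to infinity}, arXiv:2603.20653.
\bibitem{FS} J. E. Forn\ae ss and N. Sibony, {\em Random iterations of rational functions}, Ergodic Theory Dynam. Systems 11 (1991), 687--708.
\bibitem{FW} J. E. Forn\ae ss and B. Weickert, {\em Random iteration in $\mathbb{P}^k$}, Ergodic Theory Dynam. Systems 20 (2000), 1091--1109.
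\bibitem{GP} L. Guerini and H. Peters, {\em Random local complex dynamics}, arXiv:1803.06205.
\bibitem{IM} C. T. Ionescu Tulcea and G. Marinescu, {\em Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. 52 (1950), 140--147.
\bibitem{K} Y. Kifer, {\em Ergodic theory of random transformations}, Birkh\"auser, 1986.
\bibitem{LP} \'E. Le Page, {\em Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982, 258--303.
\bibitem{S1} H. Sumi, {\em Random complex dynamics and semigroups of holomorphic maps}, Proc. London Math. Soc. 102 (2011), 50--112.
\bibitem{S2} H. Sumi, {\em Cooperation principle, stability and bifurcation in random complex dynamics}, Adv. Math. 245 (2013), 137--181.
\bibitem{S3} H. Sumi, {\em Negativity of Lyapunov exponents and convergence of generic random polynomial dynamical systems and random relaxed Newton's methods}, Comm. Math. Phys. 384 (2021), 1513--1583.
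\bibitem{S4} H. Sumi, {\em Random dynamical systems of polynomial automorphisms on $\CC^2$}, arXiv:2408.03577.
\end{thebibliography}
\end{document}
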